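\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\SD}{\mathcal{SD}(\infty)}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Efficiency of the market portfolio]{On the efficiency of the market portfolio and stochastically dominant markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the sum of the optimal portfolios of several investors in an incomplete market is itself optimal for some risk-averse investor. Prices are continuous semimartingales in an arbitrary filtration, and the risk premium is bounded and nondegenerate. For a given population with smooth utilities we prove a dichotomy. Either the inverse marginal utilities satisfy an explicit identity, and there is a unique representative investor, or one trading strategy strictly dominates the market portfolio in the second order. For power investors with distinct risk aversions, the first case occurs exactly when risk sharing is Pareto optimal. Two counterexamples mark the limits of these results. Finally, we show that the set of efficient portfolios is convex if and only if the market is stochastically dominant.
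\end{abstract}

\section{Introduction}

The representative investor is among the most widely used devices of asset pricing. It replaces a population by a single agent, whose marginal utility of aggregate wealth serves as the pricing kernel. To be specific, let $X^1,\dots,X^n$ be the optimal wealth processes of $n$ investors, each of whom solves a problem of the form
\begin{equation}\label{primal}
u(x):=\sup_{X\in\X(x)}\E[U(X_T)],\quad x>0,
\end{equation}
with her own utility and initial capital. A representative investor exists if the \emph{market portfolio} $X^1+\dots+X^n$ is \emph{efficient}, that is, if it solves \eqref{primal} for some increasing concave $U$.

In complete markets this is always so; see \cite{Con} and, in continuous time, \cite{KLS}. It is also so under two-fund separation, and for special preferences \cite{Wil,Rub}. Dybvig and Ross \cite{DR} discovered that, in an incomplete one-period market, the set of efficient portfolios need not be convex, so that the market portfolio can be inefficient. In incomplete dynamic models one therefore aggregates with random weights \cite{CH}. The relations between aggregation, fund separation and effective completeness in finite economies are examined in \cite{DG}, and a recent treatment of efficient payoffs in incomplete markets is \cite{BS}. As far as we know, the markets in which the efficient set is convex have not been characterized. This leads to the following question.

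\emph{In which incomplete markets is the market portfolio efficient, whatever the population of investors?}

Our candidate is the class $\SD$ of stochastically dominant markets of Mostovyi, S\^irbu and Zariphopoulou \cite{MSZ}. In these markets one deflator is optimal for every utility with a completely monotonic inverse marginal. It is shown in \cite{MSZ} that optimality for this family already forces a conditional expectation inequality between deflators, and hence the second-order dominance used in \cite{KSi,SST,BMT}. There the class serves to establish the analyticity of $u$. Here it provides the answer to the question above.

We prove the following: \emph{if prices are continuous and the risk premium is bounded and nondegenerate, then the efficient set is convex if and only if the market is in $\SD$. In every other such market, there are two power investors whose market portfolio is strictly dominated. That is, a single strategy with the same capital is strictly preferred to it by all risk-averse investors.}

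The substance of this statement is the necessity. It rests on a criterion for one fixed population, Theorem \ref{main}, in which no smoothness is required of the representative investor. For power investors, the criterion gives a converse of the classical aggregation theorem: a representative investor exists only if risk sharing is Pareto optimal. In a standard stochastic volatility model with one stock, the market portfolio of \emph{any} two power investors with different risk aversions is strictly dominated.

Two ideas are taken from \cite{MSZ}. One is to represent inverse marginals as mixtures and to compare the mixing measures. The other is to pass from a generating family of utilities to all options on the deflator, after a change of measure and num\'eraire. The new ingredient is Lemma \ref{steer}, an invariance property of the joint support of the investors' marginal utilities. Its proof uses a large drift on a short time interval, in the spirit of the support theorem \cite{SV}, followed by an iteration as in Nagumo's tangency criterion. It gives a global form to the familiar local principle that risk tolerances add up \cite{Wil,Bre}.

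We also test the hypotheses. The first counterexample shows that the results fail if the risk premium may vanish. The second shows that no finite set of risk aversions detects stochastic dominance. Models with jumps in prices, or with an unbounded risk premium, are not covered.

The paper is organized as follows. Section \ref{s2} describes the model, and section \ref{s3} treats efficiency and stochastic dominance. Section \ref{s4} contains the results for a fixed population, their proofs and an example. The counterexamples are in sections \ref{s5} and \ref{s6}. The markets with a convex efficient set are characterized in section \ref{s7}.

\section{The optimal investment problem}\label{s2}

\subsection{The market model}
The filtration $(\mathcal F_t)_{t\in[0,T]}$ satisfies the usual conditions and $\mathcal F_0$ is trivial. We write $\E_t$ and $\P_t$ for conditioning on $\mathcal F_t$. There are a bond with zero interest rate and finitely many stocks with continuous prices
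\[
S=S_0+M+\int d\qv M\,\lambda ,
\]
where $M$ is a continuous local martingale and $\lambda$ is $M$-integrable. Let $\J$ be the space of stochastic integrals with respect to $M$, and put $K:=\lambda\cdot M$ and $\Lambda:=\qv K$. Except in section \ref{s5}, we assume that, for some constants $0<c_0\le C_0$,
\begin{equation}\label{nd}
c_0(T-t)\le \Lambda_T-\Lambda_t\le C_0(T-t),\quad t\in[0,T].
\end{equation}
In an It\^o model, this holds if the maximal Sharpe ratio is bounded, and is bounded away from zero near $T$. No Markov property and no regularity of the coefficients are needed.

Let $\X(x)$ be the set of nonnegative processes $x+H\cdot S$. The stochastic integrals with respect to $S$ are the processes $G+\qv{G,K}$ with $G\in\J$. Hence the strictly positive elements of $\X(x)$ are the stochastic exponentials
\begin{equation}\label{expo}
X=x\,\mathcal E(J+\qv{J,K}),\quad J\in\J .
\end{equation}
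Set $Z:=\mathcal E(-K)$ and $N:=1/Z\in\X(1)$. For $X$ as in \eqref{expo}, we have $XZ=x\,\mathcal E(J-K)$. By \eqref{nd}, $Z_T$ is the density of an equivalent local martingale measure, and $\E_t[(Z_T/Z_t)^q]$ is bounded for every real $q$. H\"older's inequality then gives constants $C_p$, independent of $t$ and of the positive wealth process $X$, such that
\begin{equation}\label{mom}
\E_t[(X_T/X_t)^p]\le C_p,\quad p\in(0,1).
\end{equation}

\subsection{Utility functions}
A \emph{utility} is a strictly increasing concave function $U:(0,\infty)\to\mathbb R$, extended to $0$ by its limit. We set $\E[U(\xi)]:=-\infty$ if $\E[U^-(\xi)]=\infty$.

A utility is \emph{regular} if it is of class $C^3$ and $A(x):=-xU''(x)/U'(x)$ satisfies
\begin{equation}\label{reg}
\underline a\le A(x)\le\overline a,\qquad |xA'(x)|\le \overline a,\qquad x>0,
\end{equation}
for constants $0<\underline a<1<\overline a$. Then $U'(\xi x)/U'(x)$ lies between $\xi^{-\underline a}$ and $\xi^{-\overline a}$, and the inverse marginal $I:=(U')^{-1}$ is a decreasing bijection of $(0,\infty)$.

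As in \cite{MSZ}, $\mathcal{CMIM}$ is the class of utilities for which $I$ is completely monotonic. It contains the \emph{power mixtures} (cf.\ \cite{MZ}), given by
\begin{equation}\label{mix}
I(y)=\int y^{-\alpha}\,\nu(d\alpha),
\end{equation}
where $\nu\ne0$ is a finite positive measure with compact support in $(0,\infty)$. Power mixtures are regular. Indeed, $1/A$ and its derivative in $-\log y$ are the mean and the variance of $\alpha$ under the normalized measure $y^{-\alpha}\nu(d\alpha)$. A \emph{power investor} with risk aversion $\gamma>0$ corresponds to $\nu=\delta_{1/\gamma}$; this includes the logarithm.

\subsection{Deflators and the dual optimizer}
Let $\Y$ be the set of nonnegative c\`adl\`ag processes $Y$ with $Y_0=1$ such that $XY$ is a supermartingale for all $X\in\X(1)$. We say that $Y\in\Y$ \emph{prices} $X\in\X(x)$ if $\E[X_TY_T]=x$, that is, if $XY$ is a martingale. We use two results of Kramkov and Schachermayer \cite[Proposition 3.1 and Theorem 2.2]{KS}.
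\begin{itemize}
\item[(F1)] A random variable $\xi\ge0$ is dominated by $X_T$ for some $X\in\X(x)$ if and only if $\E[\xi Y_T]\le x$ for all $Y\in\Y$. It is dominated by $Y_T$ for some $Y\in\Y$ if and only if $\E[\xi X_T]\le 1$ for all $X\in\X(1)$.
\item[(F2)] If $U$ is regular, then \eqref{primal} has a unique solution $X$. It is strictly positive and is priced by some $Y\in\Y$ with $Y_T$ proportional to $U'(X_T)$. We call $Y$ the \emph{dual optimizer}.
\end{itemize}
The hypotheses behind (F2) hold because \eqref{reg} implies the Inada conditions and asymptotic elasticity less than one, and \eqref{mom} implies $u<\infty$. ``Proportional'' always means equal up to a positive deterministic factor.

\begin{lem}\label{cov}
Let $Y\in\Y$, with $Y_T>0$, price the process $X$ in \eqref{expo}, and put $m:=XY$.
\begin{enumerate}
\item For all $G\in\J$, we have $d\qv{m^c,G}=m_-\,d\qv{J-K,G}$.
\item If $Y'\in\Y$ prices a strictly positive wealth process $X'$ and $Y'_T$ is proportional to $Y_T$, then $Y'=Y$.
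\end{enumerate}
\end{lem}
\begin{proof}
(1) Replacing $J$ by $J+G$ in \eqref{expo} multiplies $X$ by $\mathcal E(G+\qv{G,K-J})$. The product of this factor with $m$ is thus a supermartingale. By integration by parts, $m_-\,d\qv{G,K-J}+d\qv{m^c,G}\le0$. The same holds for $-G$.

(2) Let $Y'_T=cY_T$. Testing against $X_T$ gives $c\le1$, and testing against $X'_T$ gives $c\ge1$. So $XY$ and $XY'$ are martingales with the same terminal value.
\end{proof}

\section{Efficiency and stochastic dominance}\label{s3}

\subsection{Efficient and dominated portfolios}
\begin{defn}
A process $X\in\X(x)$ is \emph{efficient} if it solves \eqref{primal}, with a finite value, for some utility $U$. It is \emph{strictly dominated} if there is $\widetilde X\in\X(x)$ such that
\begin{equation}\label{dom}
\E[\widetilde X_T\wedge k]>\E[X_T\wedge k],\quad k\in(0,\infty].
\end{equation}
\end{defn}
Every utility can be written as $U(x)=U(1)+\int_{(0,\infty]}(x\wedge k-1\wedge k)\,\mu(dk)$ with a positive measure $\mu\neq0$. Hence \eqref{dom} gives $\E[U(\widetilde X_T)]>\E[U(X_T)]$ whenever the latter is finite. In particular, a strictly dominated process is not efficient.

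The next result is a version of the price characterization of efficiency, which on finite spaces is due to \cite{PY,DR}. We say that a nonincreasing function $g:(0,\infty)\to[0,\infty)$ \emph{supports} $X$ if $g(X_T)=Y_T$ for some $Y\in\Y$ that prices $X$.

\begin{prop}\label{alt}
Let $X\in\X(x)$. Suppose that $X_T$ is strictly positive and integrable, has no atoms, and satisfies $\P(X_T\le k)>0$ for all $k>0$.
\begin{enumerate}
\item If $X$ is not strictly dominated, then some $g$ supports $X$.
\item If $X$ solves \eqref{primal} for a utility $U$, with a finite value, then a multiple of the right derivative $U'_+$ supports $X$.
\end{enumerate}
\end{prop}
\begin{proof}
By (F1), $g$ supports $X$ as soon as
\begin{equation}\label{foc}
\E[g(X_T)X'_T]\le x=\E[g(X_T)X_T],\quad X'\in\X(x).
\end{equation}

(1) For $0<a<x/4$, let $\mathcal C_a$ be the convex set of bounded $\xi\ge2a$ that are dominated by the terminal value of an element of $\X(x)$. For $\xi\in\mathcal C_a$, the function
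\[
F_\xi(k):=\E[(\xi-X_T)1_{\{X_T\le k\}}]
\]
is continuous on the compact interval $[a,\infty]$.

Suppose that $\min_{[a,\infty]} F_\xi>0$ for some $a$ and $\xi\in\mathcal C_a$. Put $\Delta:=\xi-X_T$. For $k\in[a,\infty]$,
\[
(X_T+\varepsilon\Delta)\wedge k-X_T\wedge k\ge\varepsilon\Delta1_{\{X_T\le k\}}-\varepsilon|\Delta|1_{\{|X_T-k|\le\varepsilon|\Delta|\}} .
\]
Since $\Delta$ is integrable and $X_T$ has no atoms, the last term has expectation $o(\varepsilon)$, uniformly in $k$. For small $\varepsilon>0$, the left side therefore has a positive expectation for all $k\in[a,\infty]$. For $k<a$, the left side is nonnegative, and it is positive on $\{X_T<k\}$. As $X_T+\varepsilon\Delta$ is dominated by an attainable terminal wealth, $X$ is strictly dominated, contrary to the hypothesis.

Thus $\sup_\xi\min_kF_\xi(k)\le0$ for each $a$. The minimax theorem \cite{Fan} gives a probability $\mu_a$ on $[a,\infty]$ with $\int F_\xi\,d\mu_a\le0$ for all $\xi\in\mathcal C_a$. Let $g_a(k)$ be the multiple of $\mu_a([k,\infty])$ for which $\E[g_a(X_T)X_T]=x$. By Fubini's theorem, $\E[g_a(X_T)\xi]\le x$ on $\mathcal C_a$. Taking $\xi=2a+(1-2a/x)(X'_T\wedge j)$ and letting $j\to\infty$, we obtain
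\[
(1-2a/x)\,\E[g_a(X_T)X'_T]\le x,\quad X'\in\X(x).
\]
In particular $\E[g_a(X_T)]\le2$, so $g_a(k)\le2/\P(X_T\le k)$. By Helly's theorem, $g_a$ converges pointwise to some $g$ along a sequence $a\downarrow0$. Fatou's lemma gives the inequality in \eqref{foc}. For $k>0$, dominated convergence gives
\[
\E[g(X_T)X_T]\ge\lim_a\E[g_a(X_T)X_T1_{\{X_T>k\}}]\ge x-2k,
\]
and the equality in \eqref{foc} follows.

(2) Put $g:=U'_+$. As $X_T$ has no atoms, $U$ is a.s.\ differentiable at $X_T$. Let $X'\in\X(x)$ with $X'_T\ge\delta>0$. The quotients
\[
\varepsilon^{-1}\big(U(X_T+\varepsilon(X'_T-X_T))-U(X_T)\big),\quad\varepsilon\in(0,1],
\]
have nonpositive expectations and are bounded below by $U(\delta)-U(X_T)$. They increase to $g(X_T)(X'_T-X_T)$ as $\varepsilon\downarrow0$. So this limit is integrable, with a nonpositive mean. The choice $X'\equiv x$ shows that $g(X_T)(1+X_T)$ is integrable. For a general $X'\in\X(x)$, apply the inequality to $(1-\varepsilon)X'+\varepsilon x$ and let $\varepsilon\downarrow0$. After a normalization of $g$, we get \eqref{foc}.
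\end{proof}

\subsection{The class $\SD$ of market models}
\begin{defn}[\cite{MSZ}]
The market is in $\SD$ if there is $\widehat Y\in\Y$ such that $\E[e^{-s\widehat Y_T}]\le\E[e^{-sY_T}]$ for all $s>0$ and $Y\in\Y$.
\end{defn}
By \cite[Section 7]{MSZ}, this property of $\widehat Y$ is equivalent to its maximality in the second order, and also to
\begin{equation}\label{sd}
\E[Y_T\mid\widehat Y_T]\le\widehat Y_T,\quad Y\in\Y .
\end{equation}
We use only the form \eqref{sd}. Note that it forces $\widehat Y_T=Z_T$. Indeed, \eqref{sd} with $Y=Z$ gives $\E[\log(\widehat Y_TN_T)]\ge0$, while $\E[\widehat Y_TN_T]\le1$.

\section{Main results}\label{s4}

\subsection{Main theorems}
Fix $n$ investors with regular utilities $U_i$, inverse marginals $I_i$, initial capitals $x_i>0$ and optimal wealth processes $X^i$. Set
\[
X:=\sum_iX^i,\qquad x:=\sum_ix_i,\qquad \eta_i:=U_i'(X^i_T).
\]

\begin{thm}\label{main}
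Under \eqref{nd}, the following assertions are equivalent:
\begin{enumerate}
\item the market portfolio $X$ is efficient;
\item $X$ is not strictly dominated;
\item there are a deterministic function $I$ and a deflator $Y\in\Y$ that prices $X$, with $Y_T>0$, such that almost surely
\begin{equation}\label{key}
\sum_{i=1}^nI_i(w\eta_i)=I(wY_T)\quad\text{for all }w>0.
\end{equation}
\end{enumerate}
In this case, the utility for which $X$ is optimal is unique up to a positive affine transformation. Its inverse marginal is $\sum_iI_i(w_i\,\cdot)$ for some constants $w_i>0$. It thus belongs to $\mathcal{CMIM}$ if all the $U_i$ do.
\end{thm}

The first-order condition of a representative investor is \eqref{key} at the single point $w=1$. The content of the theorem is that it propagates to all $w$. For power mixtures, we can then compare the representing measures.

\begin{cor}\label{pareto}
Assume \eqref{nd}, and let the $U_i$ be power mixtures with measures $\nu_i$. Suppose that one of the following holds:
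\begin{itemize}
\item[(a)] the $\nu_i$ are mutually singular, as for power investors with distinct risk aversions;
\item[(b)] the $\nu_i$ are all equal to one measure with infinite support.
\end{itemize}
If $\eta_1,\dots,\eta_n$ are proportional, then $X$ is efficient. Otherwise, $X$ is strictly dominated.
\end{cor}

Proportionality of the $\eta_i$ means that $(X^i_T)_i$ is a Pareto optimal division of $X_T$ among all state-contingent divisions, traded or not. In case (b), the investors differ only in wealth.

We need two lemmas, which are proved after the theorem and the corollary. Put
\[
\zeta^i:=-\log U_i'(X^i),\qquad\zeta:=(\zeta^1,\dots,\zeta^n),\qquad\one:=(1,\dots,1),
\]
and let $|\cdot|$ be the maximum norm on $\mathbb R^n$. Then $X=\chi(\zeta)$, where $\chi(z):=\sum_iI_i(e^{-z_i})$. For each $z$, the map $s\mapsto\chi(z+s\one)$ is an increasing homeomorphism of $\mathbb R$ onto $(0,\infty)$.

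\begin{lem}\label{est}
The variable $X_T$ is integrable. There are constants $\varepsilon_0,C>0$ such that, for all $t<T$, the vector $e_t:=\zeta_T-\zeta_t-\one\log(N_T/N_t)$ satisfies
\begin{equation}\label{err}
\E_t\big[\exp\big(\varepsilon_0|e_t|/(T-t)\big)\big]\le C .
\end{equation}
\end{lem}

\begin{lem}\label{steer}
The variable $X_T$ has no atoms. Moreover, let $Y$ be either the zero process, or a deflator that prices $X$ and whose terminal value is a function of $X_T$. Let $\mathcal S\subset\mathbb R^n\times[0,\infty)$ be the closed support of the law of $(\zeta_T,Y_T)$. Then, for all $(z,y)\in\mathcal S$ and $s\in\mathbb R$, there is $y'$ such that
\[
(z+s\one,y')\in\mathcal S\quad\text{and}\quad y'\le e^{-s}y .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{steer} with $Y=0$ shows that $X_T$ has full support in $(0,\infty)$. By the two lemmas, Proposition \ref{alt} applies to $X$. We have already seen that $(1)\Rightarrow(2)$.

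$(2)\Rightarrow(3)$. Let $g$ support $X$, with $Y_T=g(X_T)$. The completed graph of $g$ is closed. Hence every $(z,y)\in\mathcal S$ satisfies
\begin{equation}\label{graph}
g(\chi(z)+)\le y\le g(\chi(z)-).
\end{equation}
Fix $(z,y)\in\mathcal S$ and put $k_s:=\chi(z+s\one)$. Let $\mathcal D$ be the set of $s$ such that $g$ is continuous at $k_s$. Its complement is countable. By Lemma \ref{steer} and \eqref{graph}, we have $(z+s\one,g(k_s))\in\mathcal S$ for $s\in\mathcal D$. Applying the lemma to this point, with the shift $s'-s$, gives
\[
e^{s'}g(k_{s'})\le e^sg(k_s),\quad s,s'\in\mathcal D .
\]
By symmetry, $e^sg(k_s)$ is constant on $\mathcal D$. As $g$ is monotone, it is constant on all of $\mathbb R$. So $g$ is continuous, and the constant equals $y$ by \eqref{graph}. It is positive because $g\not\equiv0$.

Consequently, $g$ is a decreasing bijection of $(0,\infty)$, and its inverse $I$ satisfies
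\[
I(e^{-s}y)=\sum_iI_i(e^{-s}e^{-z_i}),\quad s\in\mathbb R,\ (z,y)\in\mathcal S.
\]
Since $(\zeta_T,Y_T)\in\mathcal S$ almost surely, this is \eqref{key}.

$(3)\Rightarrow(1)$. Evaluating \eqref{key} at one $\omega$ shows that $I=\sum_iI_i(w_i\,\cdot)$ with constants $w_i>0$. Let $U$ be a utility with this inverse marginal. Its relative risk tolerance is a weighted average of those of the $U_i$. Hence $U(k)\le C(1+k^p)$ for some $p<1$, and $U^+(X_T)$ is integrable. With $w=1$, \eqref{key} reads $U'(X_T)=Y_T$. By concavity,
\[
U(X'_T)\le U(X_T)+Y_T(X'_T-X_T),\quad X'\in\X(x).
\]
The choice $X'\equiv x$ shows that $U^-(X_T)$ is integrable. Taking expectations shows that $X$ is optimal.

Finally, let $X$ be optimal for a utility $U$. By Proposition \ref{alt}(2), the proof of $(2)\Rightarrow(3)$ applies to a multiple $g$ of $U'_+$. Evaluated at one $\omega$, \eqref{key} determines $g^{-1}$ up to a rescaling of its argument. So it determines $U'$ up to a factor.
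\end{proof}

\begin{proof}[Proof of Corollary \ref{pareto}]
If the $\eta_i$ are proportional, then the dual optimizers coincide by Lemma \ref{cov}(2). The common deflator prices $X$ and satisfies \eqref{key}, so $X$ is efficient.

Conversely, assume \eqref{key} and put $\rho_i:=\eta_i/Y_T$. Then, almost surely,
\[
\int y^{-\alpha}\sum_i\rho_i^{-\alpha}\nu_i(d\alpha)=I(y),\quad y>0.
\]
By the uniqueness of Laplace transforms, the measure $\sum_i\rho_i^{-\alpha}\nu_i(d\alpha)$ is deterministic. In case (a), each $\int\rho_i^{-\alpha}\nu_i(d\alpha)$ is then deterministic. Being strictly monotone in $\rho_i$, it determines $\rho_i$.

In case (b), $\sum_i\rho_i^{-\alpha}$ is deterministic for infinitely many $\alpha$. A nonzero exponential sum has only finitely many real zeros, so the unordered family $\{\rho_i\}$ is deterministic. It remains to check that its order is not random. Let $x_i\le x_j$, and interchange $X^i$ and $X^j$ after their first meeting time. This preserves the sum of the two expected utilities, so the new processes are again optimal. By uniqueness, $X^i_T=X^j_T$ on the event that they meet. Otherwise $X^i_T<X^j_T$, by continuity. Thus $\rho_i\ge\rho_j$, and each $\rho_i$ is deterministic.
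\end{proof}

\begin{proof}[Proof of Lemma \ref{est}]
By H\"older's inequality, it suffices to treat one investor, and we drop the index $i$. Write $X$ as in \eqref{expo}. Rescale the dual optimizer $Y$ so that $Y_T=U'(X_T)$, and put
\[
L:=Y/U'(X),\qquad m:=XY .
\]
For power utilities, $L$ is the opportunity process of \cite{Nutz}; see \cite{HIM} for related BMO estimates. Below, $C$ may change from line to line.

\emph{Step 1: $L$ is bounded above and away from zero.} Let $\xi:=X_T/X_t$. As $Y$ is a supermartingale, $\E_t[U'(X_T)]\le L_tU'(X_t)$. By \eqref{mom}, for a large constant $k\ge1$,
\[
L_t\ge k^{-\overline a}\,\P_t(\xi\le k)\ge k^{-\overline a}/2 .
\]
Since $m$ is a martingale, splitting at $\xi=1/2$ gives
\[
L_t=\frac{\E_t[\xi U'(X_T)]}{U'(X_t)}\le\frac{L_t}2+2^{\overline a}\,\E_t[1+\xi^{1-\underline a}],
\]
and \eqref{mom} yields the upper bound.

\emph{Step 2: dynamics.} We have $L=m\,e^{\psi(\log X)}$, where $\psi(z):=-z-\log U'(e^z)$. Here $\psi'=A-1$ and $\psi''$ are bounded, and $d\log X=dJ+d\qv{J,K}-\frac12d\qv J$. It\^o's formula and Lemma \ref{cov}(1) give
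\begin{equation}\label{dL}
dL=L_-\big(d\Xi+\beta\,d\qv J\big),\qquad d\Xi:=\frac{dm}{m_-}+(A(X)-1)\,dJ,
\end{equation}
where $\beta:=\frac12(\psi'+\psi'^2+\psi'')(\log X)$ is bounded. Define $R:=A(X)\cdot J-K\in\J$. By Lemma \ref{cov}(1), $\qv{\Xi^c,R}=\qv R$. The Kunita--Watanabe inequality and $A\ge\underline a$ then give
\begin{equation}\label{br}
d\qv R\le d\qv{\Xi^c},\qquad d\qv J\le C(d\Lambda+d\qv R).
\end{equation}

\emph{Step 3: estimates near the horizon.} Fix $t$, put $h:=T-t$, and let $\sigma$ be a stopping time with values in $[t,T]$. By \eqref{br}, there are constants $\kappa>1$ and $C_1$ such that, for $p=\pm\kappa$,
\[
p\beta\,d\qv J+\tfrac12p(p-1)\,d\qv{\Xi^c}\ge d\qv R-C_1\,d\Lambda .
\]
The function $l\mapsto l^p$ is convex, so the jump terms in It\^o's formula for $L^p$ are nonnegative. Hence $e^{C_1\Lambda}L^p-\int e^{C_1\Lambda}L_-^p\,d\qv R$ is a local submartingale. Since $L$ and $\Lambda$ are bounded and $L_T=1$, localization and \eqref{nd} give
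\[
L_\sigma^p+\E_\sigma\Big[\int_\sigma^TL_-^p\,d\qv R\Big]\le e^{C_1C_0h},\quad p=\pm\kappa .
\]
Using both signs, and then \eqref{br}, we obtain
\begin{equation}\label{first}
|L-1|\le Ch\ \text{ on }[t,T],\qquad\E_\sigma[\qv J_T-\qv J_\sigma]\le Ch .
\end{equation}
Next, apply It\^o's formula to $(L-1)^2$ and use $d[L]\ge L_-^2\,d\qv R$. After localization, \eqref{dL} and \eqref{first} give
\begin{equation}\label{second}
\E_\sigma[\qv R_T-\qv R_\sigma]\le Ch^2+Ch\,\E_\sigma[\qv J_T-\qv J_\sigma]\le Ch^2 .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{first} with $t=0$, $J-K$ is a continuous BMO martingale. Hence $X_TZ_T=x\,\mathcal E(J-K)_T\in L^q$ for some $q>1$ \cite[Theorem 3.1]{Kaz}. As $N_T$ has all moments, $X_T$ is integrable.

By \eqref{second} and the John--Nirenberg inequality \cite[Theorem 2.2]{Kaz}, there is $\varepsilon_1>0$, independent of $t$, such that
\[
\E_t\big[\exp\big(\varepsilon_1(\qv R_T-\qv R_t)/h^2\big)\big]\le2 .
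\]
The Cauchy--Schwarz inequality and the supermartingale property of stochastic exponentials then give $\E_t[\exp(\pm\varepsilon(R_T-R_t)/h)]\le\sqrt2$ whenever $2\varepsilon^2\le\varepsilon_1$. Finally,
\[
d\zeta=dK+dR+A(X)\big(d\qv{J,K}-\tfrac12d\qv J\big)+\tfrac12\psi''(\log X)\,d\qv J,
\]
and $\log N=K+\Lambda/2$. By \eqref{br} and \eqref{nd},
\[
|e_t|\le|R_T-R_t|+C(h+\qv R_T-\qv R_t).
\]
Since $1/h\le T/h^2$, the two exponential bounds imply \eqref{err}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{steer}]
\emph{Step 1: a change of measure.} Fix $t<T$ and $\theta\neq0$, and put $h:=T-t$. By \eqref{nd}, the first time $\tau\ge t$ at which $\Lambda_\tau-\Lambda_t=c_0h$ satisfies $\tau\le T$. Define
\[
K':=\frac{\theta}{c_0h}\,(K_{\cdot\wedge\tau}-K_{\cdot\wedge t}),\qquad D:=\mathcal E(K'),\qquad d\P':=D_T\,d\P .
\]
Then $\qv{K'}_T=\theta^2/(c_0h)$, $\qv{K',K}_T=\theta$, and $\E_t[D_T^2]=e^{\theta^2/(c_0h)}$. We claim that, for a constant $B$ independent of $t$ and $\theta$,
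\begin{gather}
\E'_t\big[(\log(N_T/N_t)-\theta)^2\big]\le Bh,\label{t1}\\
\P'_t(|e_t|>B\theta^2)\le Be^{-\theta^2/h},\label{t2}\\
\E'_t[Y_TN_T/N_t]\le Y_t.\label{t3}
\end{gather}
The bound \eqref{t1} follows from \eqref{nd}, because $K-\qv{K',K}$ is a $\P'$-martingale. By the Cauchy--Schwarz inequality and \eqref{err}, the left side of \eqref{t2} is at most
\[
C^{1/2}\exp\big((c_0^{-1}-\varepsilon_0B)\theta^2/(2h)\big),
\]
which suffices for large $B$. Lastly, $DN$ is the wealth process \eqref{expo} with $x=1$ and $J=K+K'$. So $DNY$ is a supermartingale, which gives \eqref{t3}.

\emph{Step 2: no atoms.} Take $\theta=\pm r\sqrt h$, with $r$ so large that $4B/r^2+Be^{-r^2}\le1/2$. For small $h$ we have $B\theta^2<|\theta|/2$. By \eqref{t1} and \eqref{t2}, with $\P'_t$-probability at least $1/2$, all the increments $\zeta^i_T-\zeta^i_t$ have the sign of $\theta$. So does $X_T-X_t$. By the Cauchy--Schwarz inequality, each of the events $\{X_T>X_t\}$ and $\{X_T<X_t\}$ has $\P_t$-probability at least $p_0:=e^{-r^2/c_0}/4$. Hence $\P_t(X_T=k)\le1-p_0$ for every $k$. Since $X_T$ is $\mathcal F_{T-}$-measurable, letting $t\uparrow T$ gives $1_{\{X_T=k\}}\le1-p_0$ almost surely. Thus $\P(X_T=k)=0$.

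\emph{Step 3: an approximate shift.} Fix $(z,y)\in\mathcal S$, $\theta\ne0$ and $\delta>0$. The martingale $XY$ has an $\mathcal F_{T-}$-measurable terminal value, so $(\zeta_t,Y_t)\to(\zeta_T,Y_T)$ as $t\uparrow T$. Hence the event
\[
\Omega_t:=\{|\zeta_t-z|<\delta,\ Y_t<y+\delta\}
\]
has positive probability for all $t$ close to $T$. On $\Omega_t$, \eqref{t3} gives
\[
\P'_t(Y_TN_T/N_t\ge y+2\delta)\le\frac{y+\delta}{y+2\delta}<1,
\]
and this bound does not depend on $t$. By \eqref{t1} and \eqref{t2}, the $\P'_t$-probabilities of $\{|\log(N_T/N_t)-\theta|>\delta\}$ and $\{|e_t|>B\theta^2\}$ tend to zero uniformly as $t\uparrow T$. For $t$ close to $T$, therefore, $\Omega_t$ occurs with positive probability while all three of these events fail. In that case,
\[
|\zeta_T-z-\theta\one|\le B\theta^2+2\delta,\qquad Y_T\le(y+2\delta)e^{\delta-\theta}.
\]
As $\P'\sim\P$, the set $\mathcal S$ contains a point satisfying these two inequalities. Let $\delta\downarrow0$. By compactness, there is $(z',y')\in\mathcal S$ with
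\begin{equation}\label{approx}
|z'-z-\theta\one|\le B\theta^2,\qquad y'\le e^{-\theta}y .
\end{equation}

\emph{Step 4: iteration.} Let $s\neq0$, and apply \eqref{approx} $j$ times with $\theta=s/j$. We obtain $(z_j,y_j)\in\mathcal S$ with $|z_j-z-s\one|\le Bs^2/j$ and $0\le y_j\le e^{-s}y$. Any limit point of this sequence has the required properties.
\end{proof}

\subsection{An example}
Let $W$ and $W'$ be independent Brownian motions that generate the filtration. Consider one stock and one factor,
\[
\frac{dS_t}{S_t}=\vartheta(F_t)\,dt+dW_t,\qquad dF_t=b(F_t)\,dt+\rho\,dW_t+\sqrt{1-\rho^2}\,dW'_t .
\]
Here $|\rho|<1$, the functions $b$ and $\vartheta$ are bounded together with all their derivatives, and $\vartheta$ is nonconstant with $\inf\vartheta>0$. Then \eqref{nd} holds. We claim that \emph{the market portfolio of any two power investors with risk aversions $\gamma_1\ne\gamma_2$ is strictly dominated, whatever their initial capitals.}

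By the distortion formula of \cite{Zar}, the process $L$ of a power investor equals $\ell_\gamma(t,F_t)$, where $\ell_\gamma$ is a power of the solution of a linear parabolic equation, and $\ell_1=1$. The function $\ell_\gamma$ is positive and smooth up to $T$, with
\[
\ell_\gamma(T,\cdot)=1,\qquad\partial_t\ell_\gamma(T,f)=-\frac{1-\gamma}{2\gamma}\,\vartheta(f)^2 .
\]
If the claim failed, then Corollary \ref{pareto} and Lemma \ref{cov}(2) would show that the two dual optimizers coincide. With $\varphi:=\log(\ell_{\gamma_1}/\ell_{\gamma_2})$, we would have
\[
\varphi(t,F_t)=\gamma_1\log X^1_t-\gamma_2\log X^2_t+\text{const}.
\]
The right side has zero covariation with $W'$. As $F_t$ has full support, $\partial_f\varphi\equiv0$. Differentiating in $t$ at $T$ shows that $\vartheta^2$ is constant, a contradiction.

\section{Counterexample 1: a vanishing risk premium}\label{s5}

The lower bound in \eqref{nd} was used only in Lemma \ref{steer}. It cannot be omitted.

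\begin{prop}
There is a market outside $\SD$, satisfying the upper bound in \eqref{nd}, in which the market portfolio of every finite population with regular utilities is efficient.
\end{prop}
\begin{proof}
Let $T=2$, and let $W,W'$ be as above. Put $H:=\{W'_1>0\}$ and
\[
dS_t=1_H1_{(1,2]}(t)\,dt+dW_t .
\]
Then $Z_T=1$ on $H^c$, and $Z_T$ is lognormal on $H$. If $\eta>0$ is a bounded function of $W'_1$, then $Z_t\E_t[\eta]/\E[\eta]$ is a deflator. Since $H=\{Z_T\neq1\}$ almost surely, a nonconstant $\sigma(H)$-measurable $\eta$ violates \eqref{sd}. So the market is not in $\SD$.

For a regular $U$ and $x>0$, choose $y$ such that $\E[Z_TI(yZ_T)\mid H]=x$. The claim
\[
X_T:=I(yZ_T)1_H+x1_{H^c}
\]
is replicated from the capital $x$ by trading on $H$ after time $1$. We have $U'(X_T)=Z_T\eta$ with $\eta=y1_H+U'(x)1_{H^c}$, and the corresponding deflator prices $X$. Hence $X$ is optimal. A sum of such payoffs has the same form, with $I=\sum_iI_i(y_i\,\cdot)$ and $y=1$. By the same argument, it is optimal for the utility with this inverse marginal.
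\end{proof}

\section{Counterexample 2: finitely many risk aversions}\label{s6}

Corollary \ref{pareto} suggests that stochastic dominance might be tested on a few power investors. No finite list is enough.

\begin{prop}\label{finite}
For every finite set $\Gamma\subset(0,\infty)$, there is a market outside $\SD$, satisfying \eqref{nd}, in which the market portfolio of every finite population of power investors with risk aversions in $\Gamma$ is efficient.
\end{prop}
\begin{proof}
Choose distinct, finitely supported probabilities $m_+$ and $m_-$ on $[1,2]$ such that
\begin{equation}\label{match}
\int e^{\alpha(\alpha-1)v/2}\,m_+(dv)=\int e^{\alpha(\alpha-1)v/2}\,m_-(dv),\quad 1/\alpha\in\Gamma .
\end{equation}
To do so, note that on $|\Gamma|+2$ points there is a nonzero signed measure that annihilates the constants and these $|\Gamma|$ functions. Normalize its positive and negative parts.

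Let $T=3$, and let the filtration be generated by independent Brownian motions $W^1,W^2,W^3$. Put $\epsilon:=\operatorname{sign}W^3_1$ and $V:=q_\epsilon(W^2_2-W^2_1)$, where $q_\pm$ maps the standard normal law to $m_\pm$. The two stocks are
\[
dS^1_t=\vartheta_t\,dt+dW^1_t,\qquad S^2=W^2,\qquad\vartheta:=1_{[0,2]}+\sqrt V\,1_{(2,3]} .
\]
Condition \eqref{nd} holds, and
\[
Z_T^{-\alpha}=e^{\alpha(\alpha-1)}\,\mathcal E(\alpha\vartheta\cdot S^1)_T\;e^{\alpha(\alpha-1)V/2}.
\]
Let $1/\alpha\in\Gamma$. By \eqref{match}, $\E_1[e^{\alpha(\alpha-1)V/2}]$ is deterministic. The last factor is therefore the terminal value of a bounded positive martingale of the form $c+H\cdot S^2$. Its product with $\mathcal E(\alpha\vartheta\cdot S^1)$ is a wealth process that is priced by $Z$. So the optimal wealth for the risk aversion $1/\alpha$ is a multiple of $Z_T^{-\alpha}$. All the marginal utilities are then proportional to $Z_T$, and \eqref{key} holds with $Y=Z$.

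Suppose that the market were in $\SD$. Applying \eqref{sd} to the deflators $Z_t\E_t[1\pm\epsilon]$ would give $\E[\epsilon\mid Z_T]=0$, so $Z_T$ would be independent of $\epsilon$. However,
\[
\E[Z_T^q\mid\epsilon]=e^{q(q-1)}\int e^{q(q-1)v/2}\,m_\epsilon(dv),
\]
and this depends on $\epsilon$ for some $q$, because $m_+\neq m_-$.
\end{proof}

\section{Second main result: convexity of the efficient set}\label{s7}

We can now answer the question of the introduction. Let $X^\gamma\in\X(1)$ be the optimal wealth of the power investor with risk aversion $\gamma$. The efficient set is a cone, since $cX$ is optimal for $U(\cdot/c)$ if $X$ is optimal for $U$. Its convexity therefore means that the market portfolio of every finite population is efficient.

\begin{thm}\label{market}
Under \eqref{nd}, the following conditions are equivalent:
\begin{enumerate}
\item the market is in $\SD$;
\item the set of efficient wealth processes is convex;
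\item there is a set $\Gamma\subset(0,\infty)$, with an accumulation point in $(\inf\Gamma,\sup\Gamma)$, such that $X^\gamma+X^{\gamma'}$ is not strictly dominated for any distinct $\gamma,\gamma'\in\Gamma$.
\end{enumerate}
If they fail, then for every $\gamma$ and all but countably many $\gamma'$, the market portfolio $xX^\gamma+x'X^{\gamma'}$ is strictly dominated for all $x,x'>0$.
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(3)$ is immediate.

$(1)\Rightarrow(2)$. This is the classical argument for complete markets, carried out on $\sigma(Z_T)$. Let $\xi\ge0$ with $0<\E[Z_T\xi]<\infty$. By \eqref{sd} and (F1), the claim $\E[\xi\mid Z_T]$ can be superreplicated from the capital $\E[Z_T\xi]$. Jensen's inequality gives, for every utility $U$,
\[
\E[U(\xi)]\le u(\E[Z_T\xi]).
\]

Let $X^j\in\X(x_j)$, $j=1,2$, be efficient, with utilities $U_j$ and value functions $u_j$. The concave function $u_j$ is finite and has a supergradient $y_j\ge u_j(x_j+1)-u_j(x_j)>0$ at $x_j$. Thus
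\[
\E[U_j(\xi)]-y_j\E[Z_T\xi]\le\E[U_j(X^j_T)]-y_jx_j .
\]
The choice $\xi=X^j_T$ shows that $Z$ prices $X^j$. Next, replace $X^j_T$ by a rational constant on an arbitrary event. This shows that, almost surely, $X^j_T$ maximizes $k\mapsto U_j(k)/y_j-Z_Tk$. Define the utility
\[
U(k):=\sup\{U_1(k_1)/y_1+U_2(k_2)/y_2:\ k_1+k_2=k,\ k_1,k_2\ge0\},
\]
and put $X:=X^1+X^2$. Then $X_T$ maximizes $k\mapsto U(k)-Z_Tk$, and $U(X_T)=\sum_jU_j(X^j_T)/y_j$ is integrable. Since $Z$ prices $X$, the process $X$ is optimal for $U$.

$(3)\Rightarrow(1)$. We follow \cite[Section 7]{MSZ}, with analytic continuation in the exponent in place of polynomial approximation. By Corollary \ref{pareto} and Lemma \ref{cov}(2), all the investors with $\gamma\in\Gamma$ have the same dual optimizer $Y$. Put $\mathcal A:=\{1/\gamma:\gamma\in\Gamma\}$. For $\alpha\in\mathcal A$, the wealth $X^{1/\alpha}_T$ is a multiple of $Y_T^{-\alpha}$. By H\"older's inequality, $\E[Y_T^{1-\alpha}]<\infty$ on the open interval $\mathcal O:=(\inf\mathcal A,\sup\mathcal A)$.

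Let $\alpha_*\in\mathcal O$ be an accumulation point of $\mathcal A$, and choose $\alpha_0\in\mathcal A$ with $2\alpha_*-\alpha_0\in\mathcal O$. We take $\bar X:=X^{1/\alpha_0}=\mathcal E(J+\qv{J,K})$ as the num\'eraire and set $d\mathbb Q:=\bar X_TY_T\,d\P$. Then $Y_T^{\alpha_0-\alpha}\in L^2(\mathbb Q)$ for all $\alpha$ in an open interval $\mathcal O_*\ni\alpha_*$.

By Lemma \ref{cov}(1) and Girsanov's theorem, $\widetilde G:=G+\qv{G,K-J}$ is a $\mathbb Q$-local martingale for every $G\in\J$. Let $\mathcal H$ be the space of terminal values of those processes $c+\widetilde G$ that are square-integrable $\mathbb Q$-martingales. By the It\^o isometry, $\mathcal H$ is closed in $L^2(\mathbb Q)$. For $\alpha\in\mathcal A$, the ratio $X^{1/\alpha}/\bar X$ is a $\mathbb Q$-martingale of the form $\mathcal E(\widetilde G)$. Hence
\[
Y_T^{\alpha_0-\alpha}\in\mathcal H,\quad\alpha\in\mathcal A\cap\mathcal O_* .
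\]

Let $f\in L^2(\mathbb Q)$ be orthogonal to $\mathcal H$. The function $\alpha\mapsto\E^{\mathbb Q}[fY_T^{\alpha_0-\alpha}]$ is analytic on the strip $\{\operatorname{Re}\alpha\in\mathcal O_*\}$. Its zeros accumulate at $\alpha_*$, so it vanishes identically. The uniqueness of Fourier transforms, applied on the line $\operatorname{Re}\alpha=\alpha_*$, gives $\E^{\mathbb Q}[f\mid Y_T]=0$. It follows that $\phi(Y_T)\in\mathcal H$ for every bounded Borel function $\phi$.

Take $\phi\ge0$, and let $\Psi=c+\widetilde G\ge0$ be the $\mathbb Q$-martingale with $\Psi_T=\phi(Y_T)$. Integration by parts gives
\[
d(\bar X\Psi)=\Psi\,d\bar X+\bar X\,d(G+\qv{G,K}).
\]
So $\bar X\Psi$ is a nonnegative wealth process with initial value $c=\E[Y_T\bar X_T\phi(Y_T)]$. Therefore,
\[
\E[Y'_T\bar X_T\phi(Y_T)]\le\E[Y_T\bar X_T\phi(Y_T)],\quad Y'\in\Y .
\]
As $\bar X_T$ is a strictly positive function of $Y_T$, this is \eqref{sd} with $\widehat Y=Y$.

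For the last assertion, fix $\gamma$, and let $\Gamma$ be the set of risk aversions with the same dual optimizer as $\gamma$. If $\Gamma$ is uncountable, then it has an accumulation point in $(\inf\Gamma,\sup\Gamma)$, and (3) holds. So $\Gamma$ is countable when (1)--(3) fail. For $\gamma'\notin\Gamma$, the two marginal utilities are not proportional, whatever the initial capitals, and Corollary \ref{pareto} applies.
\end{proof}

\end{document}
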